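\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prb}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\inv}{^{-1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\res}{\upharpoonright}
\newcommand{\kmix}{\mathrm{Mix}}
\newcommand{\kfree}{\mathrm{Free}}
\newcommand{\s}[1]{\mathcal{{#1}}}
\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wdth}{\operatorname{width}}

\title{The width of topological weak containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

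Topological weak containment compares two actions of a countable group on Cantor space by the local patterns that continuous labellings can draw on them. Thornton \cite{Thornton} showed that the antichains in this order reflect the geometry of the acting group. There is an antichain of size continuum among the free actions of any group containing $\Z$, and among the free mixing actions of any group containing $\Z^2$ or $F_2$. He asked whether the first statement can fail for an infinite finitely generated group, and whether the second can fail for a one-ended group.

We answer the first question: it never fails. In fact the free actions of every infinite finitely generated group contain a copy of the power set of $\N$, ordered by inclusion. No weak containment order can contain more than this.

For the second question we get the same conclusion for all nonamenable groups, and for all groups that have an element of infinite order and are not locally virtually cyclic. We also get it for the infinite finitely generated torsion groups that are residually finite or have bounded exponent. What remains open is a class of amenable torsion groups of which we know no example.

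\subsection{Background}

Weak containment of Cantor actions was introduced by Elek \cite{Elek}, as a counterpart of the measure theoretic notion surveyed in \cite{BurtonKechris}. For $\Z$ it goes back to the weak approximate conjugacy of Lin and Matui \cite{LinMatui}. Zucker \cite{Zucker} and Thornton \cite{Thornton} characterized it by ultracoproducts, and Thornton also characterized it by continuous logic and by approximate conjugacy.

The closest earlier work is \cite[Section 3.3]{Thornton}. The antichains there are products of subshifts indexed by sets of primes, and they are told apart by counting the points of finite actions of $\Z$, $\Z^2$ or $F_2$ modulo $p$. Thornton remarks that the argument adapts to lamplighter groups, and that groups without enough finite quotients need a different method. Torsion is a second obstacle. If $\Gamma$ has an element of order $p$, then every free Cantor action splits into $p$ translates of a clopen set, and counting modulo $p$ detects nothing.

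For free actions we avoid arithmetic. If $\Gamma$ contains a Lipschitz copy of a binary tree, we distinguish actions by how fast the trees drawn on them can branch. If it does not, we find an area-minimizing half-space in the Cayley graph and use it to code graphs into actions. This dichotomy is Rosenblatt's supramenability \cite{Rosenblatt}, in the form given by Kellerhals, Monod and R{\o}rdam \cite{KMR}.

For mixing actions we keep Thornton's products over primes. We replace his tilings by systems of linear equations over $\F_p$, and his finite actions by $\F_p$-valued invariant means. For nonamenable groups our systems are inspired by Bartholdi's linear cellular automata \cite{Bartholdi}, and they are built like the graph codes of Tanner \cite{Tanner} and Sipser and Spielman \cite{SipserSpielman}. We then make the actions mixing by allowing a negligible set of errors. In both halves of the paper, we certify that a set is negligible by draining it to infinity. This device comes from Block and Weinberger \cite{BlockWeinberger}.

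\subsection{Statement of results}

Let $\Gamma$ be a countable group. In this paper a \textbf{flow} is an action of $\Gamma$ by homeomorphisms on a nonempty compact metrizable zero-dimensional space. We write $\hom(X,Y)$ for the set of continuous equivariant maps between two flows, and $W\Subset\Gamma$ when $W$ is a finite subset of $\Gamma$.

\begin{dfn}
A flow $X$ is \textbf{weakly contained} in a flow $Y$, written $X\preccurlyeq Y$, if for every finite set $A$, every $W\Subset\Gamma$ and every $f\in\hom(X,A^\Gamma)$ there is $f'\in\hom(Y,A^\Gamma)$ with
\[\{f(x)\res W: x\in X\}=\{f'(y)\res W: y\in Y\}.\]
Two flows are \textbf{weakly equivalent} if each is weakly contained in the other.
\end{dfn}

Let $\kfree(\Gamma)$ and $\kmix(\Gamma)$ be the classes of free and of topologically mixing actions of $\Gamma$ on Cantor space. The \textbf{width} of a class is the supremum of the sizes of its $\preccurlyeq$-antichains.

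\begin{dfn}
A class $\s K$ of flows \textbf{contains $\s P(\N)$} if there are flows $X_S\in\s K$, for $S\subseteq\N$, such that
\[X_S\preccurlyeq X_T\;\Leftrightarrow\; S\subseteq T.\]
\end{dfn}

Such a class has width $|\R|$, since the sets $\{2n:n\in S\}\cup\{2n+1:n\notin S\}$ are pairwise incomparable. Conversely, there are only countably many sets of patterns, and weak containment compares which of them a flow realizes. So the weak equivalence classes of any countable group embed into $(\s P(\N),\subseteq)$. In this sense the conclusions of the next two theorems are best possible.

\begin{thm}\label{thm:free}
If $\Gamma$ is infinite and finitely generated, then $\kfree(\Gamma)$ contains $\s P(\N)$. In particular, $\wdth(\kfree(\Gamma))=|\R|$.
\end{thm}

\begin{thm}\label{thm:mix}
Suppose that a countable group $\Gamma$ satisfies one of the following.
\begin{enumerate}
\item $\Gamma$ is not amenable.
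\item $\Gamma$ has an infinite, finitely generated, residually finite subgroup (such as $\Z$).
\item $\Gamma$ has an infinite finitely generated subgroup which, for infinitely many primes $p$, has no element of order $p$.
\item $\Gamma$ contains the direct product of two infinite finitely generated groups.
\end{enumerate}
Then $\kfree(\Gamma)$ contains $\s P(\N)$. If, in addition, some finitely generated subgroup of $\Gamma$ is not virtually cyclic, then $\kfree(\Gamma)\cap\kmix(\Gamma)$ contains $\s P(\N)$.
\end{thm}

The mixing statement applies, for instance, to the Baumslag--Solitar group $BS(1,2)$, the Grigorchuk group, the infinite free Burnside groups and the Tarski monsters. None of these contains $\Z^2$ or $F_2$. Thornton proved that all free mixing actions of a two-ended group are weakly equivalent \cite[Section 3.3]{Thornton}. Together with Theorem \ref{thm:mix} this gives a dichotomy.

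\begin{cor}
Let $\Gamma$ be finitely generated and not an amenable torsion group. Then $\wdth(\kfree(\Gamma)\cap\kmix(\Gamma))$ is $1$ if $\Gamma$ is two-ended, and $|\R|$ otherwise.
\end{cor}

We do not compute this width for the infinite finitely generated amenable torsion groups that fail all of (2)--(4), if there are any. The converse of Thornton's result on two-ended groups does hold without exception.

\begin{prop}\label{prop:collapse}
If $\Gamma$ is finitely generated and not virtually cyclic, then it has two free mixing Cantor actions that are not weakly equivalent.
\end{prop}

Theorem \ref{thm:free} is proved in Section \ref{sec:free}. Theorem \ref{thm:mix} and Proposition \ref{prop:collapse} are proved in Section \ref{sec:mix}, which does not depend on Section \ref{sec:free}.

\subsection{Notation}

From now on $\Gamma$ is countably infinite, and $\N=\{1,2,\dots\}$. The shift action on $A^\Gamma$ is $(\gamma\cdot x)(g)=x(\gamma\inv g)$. A shift of finite type with window $W\Subset\Gamma$ is a set of the form
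\[\{x\in A^\Gamma:(\forall g)\;(g\inv\cdot x)\res W\in P\},\]
with $A$ finite and $P\subseteq A^W$. If $(g\inv\cdot x)\res W\notin P$, we say that $x$ has an error on $gW$.

A flow is mixing if, for all nonempty open $U$ and $V$, the set $U\cap\gamma\cdot V$ is nonempty for all but finitely many $\gamma$. Countable products of mixing flows are mixing. A \textbf{full measure} on a flow is an invariant Borel probability measure with full support.

For a symmetric set $E\Subset\Gamma\sm\{\id\}$, the graph $\cay(\Gamma,E)$ has the edges $\{g,gs\}$ with $s\in E$. Its ball of radius $r$ around $\id$ is $B_r$. In any graph, $\partial K$ is the set of edges with exactly one endpoint in $K$. For a function $d$ on vertices, $d(K)=\sum_{v\in K}d(v)$.

\section{Definitions}

\subsection{Local patterns}

We use the definition of weak containment only through the following lemma.

\begin{lem}\label{lem:patterns}
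If $Y$ factors onto $X$, then $X\preccurlyeq Y$. If $X\preccurlyeq Y$, $Z$ is a shift of finite type and $f\in\hom(X,Z)$, then there is $f'\in\hom(Y,Z)$ whose image uses the same symbols as the image of $f$.
\end{lem}
\begin{proof}
For the first claim, compose with the factor map. For the second, apply the definition to a set $W$ containing $\id$ and the window of $Z$.
\end{proof}

\subsection{Colorings}

Following Elek \cite{Elek}, we make flows free by multiplying with spaces of proper colorings.

\begin{dfn}
For $\gamma\neq\id$, let
\[C_\gamma=\{y\in\{0,1,2\}^\Gamma:(\forall g)\;y(g)\neq y(g\gamma)\},\qquad\text{and let}\qquad \Omega=\prod_{\gamma\neq\id}C_\gamma.\]
\end{dfn}

\begin{lem}\label{lem:colorings}
\leavevmode
\begin{enumerate}
\item If $y,y'\in C_\gamma$ and $F\Subset\Gamma$, then some element of $C_\gamma$ agrees with $y$ on $F$ and with $y'$ outside $F\cup F\gamma\cup F\gamma\inv$.
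\item $\Omega$ is mixing and has a full measure.
\item For every flow $Z$, the product $\Omega\times Z$ is a free action on Cantor space.
\end{enumerate}
\end{lem}
\begin{proof}
The two prescriptions in (1) form a proper partial coloring of a graph of degree at most $2$, and it can be completed greedily. Mixing follows by applying (1) to $y$ and translates of $y'$.

The space $C_\gamma$ is a product over the cosets $g\langle\gamma\rangle$. On each coset take the uniform measure on proper colorings if $\gamma$ has finite order, and otherwise the stationary Markov measure with uniform transitions. The product is a full measure.

If $\gamma\cdot y=y$ then $y(\id)=y(\gamma)$, so $\gamma$ fixes no point of $C_\gamma$. Finally, $\Omega$ is an infinite product of spaces with more than one point, so it has no isolated points.
\end{proof}

\subsection{Currents}

Since the word ``flow'' is taken, we call network flows currents.

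\begin{dfn}
A \textbf{current} on a countable locally finite graph is an integer valued function $\varphi$ on oriented edges with $\varphi(v,w)=-\varphi(w,v)$. Its divergence is $\dv\varphi(v)=\sum_w\varphi(v,w)$. A vertex with positive divergence is a \textbf{source}.
\end{dfn}

For finite $K$, the sum $\dv\varphi(K)$ is the net amount that leaves $K$ through $\partial K$. We regard a bounded current on $\cay(\Gamma,E)$ as the labelling $g\mapsto(\varphi(g,gs))_{s\in E}$. So the symbol at $g$ records the current on all edges at $g$.

\begin{lem}\label{lem:gale}
Let $c\in\N$, and let $d$ be an integer valued function on the vertices with $|d(K)|\leq c|\partial K|$ for all finite $K$. Then there is a current with $|\varphi|\leq c$ and $\dv\varphi=d$.
\end{lem}
\begin{proof}
For finite multigraphs this is the integral max-flow min-cut theorem, in the form given by Gale \cite{Gale}. In general, exhaust the vertices by finite sets $V_n$. Contract the complement of $V_n$ to a single vertex, with value $-d(V_n)$, and apply the finite case. Then take a pointwise subsequential limit.
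\end{proof}

\begin{lem}\label{lem:nosources}
Let $Z$ be a flow with a full measure. Let $z\mapsto\varphi_z$ be a continuous equivariant map to bounded currents on $\cay(\Gamma,E)$, with $\dv\varphi_z\geq0$ for all $z$. Then no $\varphi_z$ has a source.
\end{lem}
\begin{proof}
We have $\varphi_z(\id,s)=-\varphi_{s\inv\cdot z}(\id,s\inv)$. Integrating and summing over $s\in E$ shows that $z\mapsto\dv\varphi_z(\id)$ has integral $0$. It is continuous and nonnegative, so it vanishes.
\end{proof}

\section{Free actions}\label{sec:free}

In this section $\Gamma$ is finitely generated, and we fix a connected Cayley graph $\cay(\Gamma,E)$.

\subsection{Doublings}

\begin{dfn}
A \textbf{$k$-doubling} on a set $U\subseteq\Gamma$ is a pair of injections $\sigma_0,\sigma_1:U\to U$ that have disjoint images and move each point by distance at most $k$. We call $U$ its support. The group $\Gamma$ is \textbf{supramenable} if no nonempty set has a $k$-doubling for any $k$.
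\end{dfn}

This agrees with the usual definition of supramenability \cite{Rosenblatt,KMR}. We code a $k$-doubling by labelling $u\in U$ with $(u\inv\sigma_0(u),u\inv\sigma_1(u))$ and leaving all other vertices blank. The codes form a shift of finite type $D_k$, a variant of the paradoxical subshift of \cite{BSS}. We write $0$ for the all-blank point. Note that $D_k\subseteq D_{k+1}$.

\begin{lem}\label{lem:doubling}
\leavevmode
\begin{enumerate}
\item If $U$ has a $k$-doubling and $u\in U$, then $|U\cap uB_{kr}|\geq2^r$ for all $r$.
\item If $Z$ has a full measure, then every $f\in\hom(Z,D_k)$ is constantly $0$.
\item Suppose there are $r$ and $\epsilon>0$ with $|FB_r\cap U|\geq(1+\epsilon)|F|$ for all $F\Subset U$. Then $U$ has a $k$-doubling for some $k$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the $2^r$ points $\sigma_{i_r}\cdots\sigma_{i_1}(u)$ are distinct.

For (2), let $O$ be the clopen set of $z$ such that $\id$ is in the support of $f(z)$. Let $O_{i,g}$ be the set of $z\in O$ for which $f(z)$ has $\sigma_i(\id)=g$. For each $i$ these sets partition $O$. The translates $g\inv\cdot O_{i,g}$, over all $i$ and $g$, are disjoint subsets of $O$. So $O$ is null, and hence empty.

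For (3), iterating the hypothesis gives $k$ with $|FB_k\cap U|\geq2|F|$ for all $F\Subset U$. Hall's marriage theorem gives the two injections.
\end{proof}

Applying (3) to $U=\Gamma$ shows that a supramenable group has F{\o}lner sets, so it is amenable.

\subsection{Groups that are not supramenable}

We first show that doublings can be made to branch as slowly as we like, even when the surrounding group offers shortcuts.

\begin{dfn}
A set $\Lambda\subseteq\Gamma$ is \textbf{$k$-sparse} if, for every $R$, no nonempty subset of $\Lambda B_R$ has a $k$-doubling.
\end{dfn}

\begin{lem}\label{lem:sparse}
If $\Gamma$ is not supramenable, then for every $k$ there is a nonempty $k$-sparse set that has a $k'$-doubling for some $k'$.
\end{lem}
\begin{proof}
Take a doubling $\sigma_0,\sigma_1$ and a point $u$ of its support. Define $\tau$ on finite binary words by $\tau(\emptyset)=\sigma_0(u)$ and $\tau(wi)=\sigma_1\sigma_i(\tau(w))$. The injections $\sigma_1\sigma_0$ and $\sigma_1\sigma_1$ have disjoint images that miss $\sigma_0(u)$. So $\tau$ is injective. The distance from $\tau(w)$ to $\tau(wi)$ is uniformly bounded.

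Choose $L\geq2$ with $2^{(L-1)/2}\geq|B_k|$. We define random sets $\Theta_j$ of words of length $jL$, starting from $\Theta_0=\{\emptyset\}$. Each $v\in\Theta_j$ has two children $v0w$ and $v1w'$ in $\Theta_{j+1}$, where $w$ and $w'$ are independent uniformly random words of length $L-1$. Let $\Lambda=\tau(\bigcup_j\Theta_j)$. Passing to the two children defines a doubling on $\Lambda$.

The set $\Theta_j$ has $2^j$ elements, and it contains any given word of length $jL$ with probability $2^{-j(L-1)}$. Since $|B_{kr}|\leq|B_k|^r$,
\[\mathbb E\,|\Lambda\cap B_{kr}|\leq\sum_{j\leq r/2}2^j+|B_k|^r\sum_{j>r/2}2^{-j(L-1)}\leq2^{r/2+1}+2.\]
Thus $\sum_r2^{-r}|\Lambda\cap B_{kr}|$ is almost surely finite. Fix an outcome for which it is finite.

Suppose that $U\subseteq\Lambda B_R$ has a $k$-doubling and $v\in U$. Choose $c$ with $vB_{kr+R}\subseteq B_{k(r+c)}$ for all $r$. By Lemma \ref{lem:doubling}(1),
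\[2^r\leq|U\cap vB_{kr}|\leq|B_R|\,|\Lambda\cap B_{k(r+c)}|\]
for all $r$. This is impossible, since the right side is $o(2^r)$.
\end{proof}

This gives a descending sequence of flows. To get incomparable flows, we take disjoint unions and count the components that support a fast doubling.

\begin{prop}\label{prop:trees}
If $\Gamma$ is not supramenable, then $\kfree(\Gamma)$ contains $\s P(\N)$.
\end{prop}
\begin{proof}
Fix $k_0$ with $D_{k_0}\neq\{0\}$. By Lemma \ref{lem:sparse}, there are $k_0\leq k_1\leq k_2\leq\cdots$ and nonzero points $t_m\in D_{k_m}$, for $m\geq1$, such that the support $\Lambda_m$ of $t_m$ is $k_{m-1}$-sparse. Let $O_m$ be the orbit closure of $t_m$. Since $\Lambda_m$ is $k_0$-sparse, $\Lambda_mB_R\neq\Gamma$ for all $R$. Hence $0\in O_m$. We claim the following.
\begin{enumerate}
\item[(a)] Every continuous invariant function from $\Omega\times O_m$ to a finite set is constant.
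\item[(b)] If $m>n$, then every $f\in\hom(\Omega\times O_m,D_{k_n})$ is constantly $0$.
\end{enumerate}

For (a), the function is constant on $\Omega\times\{0\}$ because $\Omega$ is mixing. The orbit closure of each point $(y,t_m)$ meets $\Omega\times\{0\}$, and the union of these orbits is dense.

For (b), Lemma \ref{lem:doubling}(2) shows that $f$ is $0$ on $\Omega\times\{0\}$. By compactness there is $R$ such that $f(y,t)$ is blank at $\id$ whenever $t$ is blank on $B_R$. So the support of $f(y,t_m)$ lies in $\Lambda_mB_R$, and it is empty by sparseness. Again the orbits of the points $(y,t_m)$ have dense union.

Identify $O_m$ with the subset of $\prod_{l}O_l$ where all other coordinates are $0$. For $S\subseteq\N$, put
\[P_j^S=\begin{cases}O_{2j}\cup O_{2j+1}&j\in S,\\ O_{2j+1}&j\notin S,\end{cases}\qquad X_S=\{(\infty,0)\}\cup\bigcup_{j\in\N}\{j\}\times P_j^S.\]
Then $X_S$ is a closed invariant subset of $(\N\cup\{\infty\})\times\prod_lO_l$, where $\Gamma$ acts trivially on the first factor. If $S\subseteq T$, erasing the coordinates $2j$ for $j\in T\sm S$ is a factor map from $X_T$ onto $X_S$. So $\Omega\times X_S\preccurlyeq\Omega\times X_T$.

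Now let $n\in S\sm T$. Consider the shift of finite type $Z=\{0,\dots,n\}\times D_{k_{2n}}$, whose first factor is a label that is constant on $\Gamma$. Map $X_S$ to $Z$ by
\[(j,t)\mapsto\begin{cases}(j,t(2j+1))&j<n,\\ (n,t(2n))&j=n,\\ (0,0)&j>n,\end{cases}\]
where $t(m)$ is the $m$th coordinate of $t$. In the image, each of the labels $1,\dots,n$ occurs together with a nonblank symbol.

On the other hand, take any $f\in\hom(\Omega\times X_T,Z)$. By (a), the label is constant on each piece $\Omega\times\{j\}\times P_j^T$. By (b), the doubling is $0$ on the pieces with $j\geq n$. By Lemma \ref{lem:doubling}(2), it is also $0$ over $(\infty,0)$. So at most $n-1$ labels occur together with a nonblank symbol. Lemma \ref{lem:patterns} gives $\Omega\times X_S\not\preccurlyeq\Omega\times X_T$.
\end{proof}

\subsection{Supramenable groups}

In a supramenable group, a local condition can force a set to contain large balls.

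\begin{dfn}
A current $\varphi$ \textbf{drains} a set $U\subseteq\Gamma$ if $|\varphi|\leq1$, $\dv\varphi\geq0$, $\varphi$ vanishes on $\partial U$, and every vertex of $U$ that lies on an edge of $\partial U$ is a source.
\end{dfn}

\begin{lem}\label{lem:thick}
Suppose that $\varphi$ drains a nonempty set $U$. Then $U$ is infinite. If $\Gamma$ is supramenable, then $U$ contains balls of every radius.
\end{lem}
\begin{proof}
If $U$ were finite, it would contain a source while nothing leaves it.

Suppose that $U$ contains no ball of radius $R$. Then every point of $U$ is within distance $R$ of a source in $U$. So for $F\Subset U$, the set $F'=FB_R\cap U$ contains at least $|F|/|B_R|$ sources. At least this many edges of $\partial F'$ carry current, and all such edges end in $U$. Therefore
\[|FB_{R+1}\cap U|\geq\Bigl(1+\frac1{|E||B_R|}\Bigr)|F|.\]
By Lemma \ref{lem:doubling}(3), $\Gamma$ is not supramenable.
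\end{proof}

In $\Z^2$, a half-plane and its complement can be drained at the same time. A limit of efficient F{\o}lner sets plays this role in general.

\begin{lem}\label{lem:halfspace}
If $\Gamma$ is amenable, then there are a set $H$ with $\emptyset\neq H\neq\Gamma$ and a current $\varphi$ that drains both $H$ and $\Gamma\sm H$. All sources of $\varphi$ lie on edges of $\partial H$.
\end{lem}
\begin{proof}
Among the nonempty finite sets $F$ with $|F|\geq n|\partial F|$, choose $F_n$ with $|\partial F_n|$ as small as possible. We claim that
\begin{equation}\label{eq:min}
|\partial(F_n\triangle K)|\geq|\partial F_n|\quad\text{whenever }|K|<n.
\end{equation}
Otherwise $F=F_n\triangle K$ satisfies $|F|>|F_n|-n\geq n(|\partial F_n|-1)\geq n|\partial F|$, which contradicts the choice of $F_n$.

Translate $F_n$ so that it contains $\id$ and omits some neighbor of $\id$. Let $H$ be a pointwise limit of a subsequence. Then $\emptyset\neq H\neq\Gamma$. Let $G$ be the Cayley graph with the edges of $\partial H$ deleted, and let $d(g)$ be the number of edges of $\partial H$ at $g$.

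If $K$ is a finite subset of $H$ or of $\Gamma\sm H$, then for large $n$ in the subsequence,
\[|\partial(F_n\triangle K)|-|\partial F_n|=|\partial_GK|-d(K).\]
So \eqref{eq:min} gives $d(K)\leq|\partial_GK|$. No edge of $G$ joins $H$ to its complement, so the same inequality holds for every finite $K$. Lemma \ref{lem:gale} gives a current on $G$ with $|\varphi|\leq1$ and $\dv\varphi=d$. Extend it by $0$ to $\partial H$.
\end{proof}

Far from $\partial H$, this current has no sources but need not vanish. The next lemma will show that a continuous labelling cannot exploit this. Let $\Phi$ be the flow of all currents with $|\varphi|\leq1$ and $\dv\varphi=0$.

\begin{lem}\label{lem:dense}
If $\Gamma$ is one-ended, then the finitely supported currents are dense in $\Phi$.
\end{lem}
\begin{proof}
Fix $\varphi\in\Phi$ and a finite set $\s E$ of edges. Let $G$ be the Cayley graph with $\s E$ deleted, and let $d$ be the divergence of $\varphi\res G$. Then $d$ is finitely supported, $d(\Gamma)=0$, and $|d(K)|\leq|\partial_GK|$ for all finite $K$. It suffices to find a finitely supported current $\psi$ on $G$ with $|\psi|\leq1$ and $\dv\psi=d$, since we can then extend $\psi$ by $\varphi\res\s E$.

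Suppose there is none. Apply Lemma \ref{lem:gale} to the subgraph $G_n$ of $G$ induced on $B_n$, for large $n$. We get sets $K_n\subseteq B_n$ with $|d(K_n)|>|\partial_{G_n}K_n|$. A pointwise limit $K$ of a subsequence satisfies $|d(K)|>|\partial_GK|$. In particular $\partial K$ is finite, so $K$ is finite or cofinite. Replacing $K$ by its complement preserves the inequality, so we may assume that $K$ is finite. This is a contradiction.
\end{proof}

We can now code graphs into flows.

\begin{dfn}
A \textbf{compact graph} is a nonempty compact metrizable zero-dimensional space $V$ with a closed, reflexive, symmetric relation $\sim$. Let $Y(V)$ be the set of pairs $(x,\varphi)$, where $x\in V^\Gamma$ and $\varphi$ is a current with $|\varphi|\leq1$ and $\dv\varphi\geq0$, such that every edge $\{g,h\}$ of the Cayley graph satisfies one of the following:
\begin{enumerate}
\item $x(g)=x(h)$;
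\item $x(g)\sim x(h)$, $\varphi(g,h)=0$, and both $g$ and $h$ are sources.
\end{enumerate}
We call the values of $x$ the \textbf{labels} of $(x,\varphi)$.
\end{dfn}

These conditions are closed, so $Y(V)$ is a flow. It is a shift of finite type when $V$ is finite. If $(x,\varphi)\in Y(V)$, then $\varphi$ drains each set $x\inv(v)$, and $x$ is constant if $\varphi$ has no source. A continuous map $\pi:V\to V'$ that preserves $\sim$ induces a map $(x,\varphi)\mapsto(\pi\circ x,\varphi)$ in $\hom(Y(V),Y(V'))$. The key point is a converse.

\begin{lem}\label{lem:decode}
Let $\Gamma$ be supramenable and one-ended. Let $V$ and $V'$ be compact graphs with $V'$ finite, and let $f\in\hom(\Omega\times Y(V),Y(V'))$. Then there is a map $c:V\to V'$ preserving $\sim$ such that every label used in the image of $f$ belongs to $c(V)$.
\end{lem}
\begin{proof}
For $v\in V$, write $\bar v$ for the constant labelling, and let $Z_v=\Omega\times\{\bar v\}\times\Phi$.

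\emph{Step 1: $f$ uses a single label $c(v)$ on $Z_v$.} By Lemma \ref{lem:nosources}, the points $f(y,\bar v,0)$ have no sources, so each has a single label. This label is a continuous invariant function of $y\in\Omega$, so it is a constant $c(v)$.

By compactness there is $R$ such that $f(y,\bar v,\varphi)$ has label $c(v)$ at $\id$ whenever $\varphi\in\Phi$ vanishes on the edges meeting $B_R$. So if $\varphi$ is finitely supported, every other label occupies a finite subset of $\Gamma$. That subset is drained, so it is empty by Lemma \ref{lem:thick}. Lemma \ref{lem:dense} extends the conclusion to all of $Z_v$.

\emph{Step 2: if $z=(y,x,\varphi)$, then every label $a$ of $f(z)$ equals $c(v)$ for some $v$ in the closure of $x(\Gamma)$.} By Lemma \ref{lem:thick}, $f(z)$ has label $a$ on arbitrarily large balls. So the orbit closure of $z$ contains points whose image has only the label $a$. These points form a subflow, which has an invariant probability measure because $\Gamma$ is amenable. Let $(y',x',\varphi')$ be in the support of this measure. By Lemma \ref{lem:nosources}, $\varphi'$ has no source. Hence $x'=\bar v$ for some $v$ in the closure of $x(\Gamma)$, and $a=c(v)$ by Step 1.

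\emph{Step 3: $c$ preserves $\sim$.} Let $u\sim v$, and take $H$ and $\varphi$ from Lemma \ref{lem:halfspace}. Let $x$ be $u$ on $H$ and $v$ elsewhere, so that $(x,\varphi)\in Y(V)$. Put $z=(y,x,\varphi)$ for any $y\in\Omega$. Both $H$ and its complement contain arbitrarily large balls, and all sources lie on $\partial H$. So the orbit closure of $z$ meets both $Z_u$ and $Z_v$. It follows that $c(u)$ and $c(v)$ are labels of $f(z)$. By Step 2 there are no other labels. Since the Cayley graph is connected, either $c(u)=c(v)$ or these labels appear on the two ends of an edge. In both cases $c(u)\sim c(v)$.
\end{proof}

\begin{prop}\label{prop:graphs}
If $\Gamma$ is supramenable and one-ended, then $\kfree(\Gamma)$ contains $\s P(\N)$.
\end{prop}
\begin{proof}
For $S\subseteq\{3,4,\dots\}$, let $V_S$ be the disjoint union of the discrete sets $\Z/n\Z$, for $n\in S$, together with a point $*$ at infinity. Declare all pairs to be related by $\sim$, except for the pairs of consecutive elements $i,i+1$ in the same set $\Z/n\Z$. Unrelated pairs consist of isolated points, so $V_S$ is a compact graph. The unrelated pairs form a disjoint union of cycles, one of each length in $S$. Let $X_S=\Omega\times Y(V_S)$.

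If $S\subseteq T$, then sending $V_T\sm V_S$ to $*$ is a continuous retraction that preserves $\sim$. It induces a factor map from $X_T$ onto $X_S$, so $X_S\preccurlyeq X_T$.

Conversely, suppose that $X_S\preccurlyeq X_T$ and $n\in S$. Since $X_S$ factors onto $Y(V_{\{n\}})$, Lemma \ref{lem:patterns} gives a map from $X_T$ to $Y(V_{\{n\}})$ that uses every label. Lemma \ref{lem:decode} then gives a surjection $c:V_T\to V_{\{n\}}$ preserving $\sim$. For $i\in\Z/n\Z$, choose $v_i$ with $c(v_i)=i$. The points $v_i$ are distinct, and $v_i\not\sim v_{i+1}$ for every $i$. So the unrelated pairs of $V_T$ contain a cycle of length $n$, and $n\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
If $\Gamma$ is one-ended, apply Proposition \ref{prop:trees} or Proposition \ref{prop:graphs}. Otherwise $\Gamma$ has an element of infinite order, by Stallings' theorem \cite{Stallings}, and Theorem \ref{thm:mix}(2) applies.
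\end{proof}

\section{Mixing actions}\label{sec:mix}

We return to an arbitrary countably infinite group $\Gamma$. We first construct shifts of finite type that are independent of one another, and then we make them mixing.

\subsection{Linear systems}

\begin{dfn}
Let $p$ be a prime and $\Delta\leq\Gamma$. A \textbf{linear system mod $p$ on $\Delta$} is a family of equations
\[\sum_{w\in W}\alpha_w\bigl(x(gw)\bigr)=\beta\qquad(g\in\Gamma)\]
in an unknown $x\in A^\Gamma$. Here $W\Subset\Delta$, the $\alpha_w:A\to A'$ are linear maps between finite $\F_p$-vector spaces, and $\beta\in A'$. The system is \textbf{rigid} if the same equations with $\beta=0$ have no nonzero finitely supported solution.
\end{dfn}

The solutions form a shift of finite type. We will distinguish different primes by averaging.

\begin{dfn}
A \textbf{mean mod $p$} on a flow $Z$ is a linear functional $m:C(Z,\F_p)\to\F_p$ with $m(1)=1$.
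\end{dfn}

Invariant means push forward along equivariant maps. If each of countably many flows has a $\Delta$-invariant mean mod $p$, then so does their product: a continuous function to $\F_p$ depends on finitely many coordinates, and we take the tensor product of the means.

\begin{lem}\label{lem:means}
Let $X\neq\emptyset$ be the set of solutions of a linear system mod $p$ on $\Delta$.
\begin{enumerate}
\item $X$ has a full measure, and it has a $\Gamma$-invariant mean mod $q$ for every prime $q\neq p$.
\item If $Z$ has a $\Delta$-invariant mean mod $p$ and $\hom(Z,X)\neq\emptyset$, then the system has a constant solution.
\item If the system is rigid and $\hom(\Omega\times Z,X)\neq\emptyset$, then $\hom(Z,X)\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), $X$ is a coset of a closed invariant subgroup of $A^\Gamma$, and the translated Haar measure is a full measure. The projection of $X$ to finitely many coordinates is an affine space over $\F_p$. So clopen sets have measure in $\Z[1/p]$, and we can reduce these values mod $q$.

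For (2), take $f\in\hom(Z,X)$ and put $\xi(z)=f(z)(\id)$. Then $\sum_w\alpha_w(\xi(w\inv\cdot z))=\beta$ for all $z$. Applying the mean coordinatewise gives $\sum_w\alpha_w(m(\xi))=\beta$.

For (3), take $f\in\hom(\Omega\times Z,X)$. By compactness, $f(y,z)(\id)$ depends on $y=(y_\gamma)_\gamma$ only through the values $y_\gamma(g)$ with $\gamma$ and $g$ in some fixed finite set $F$. Let $y,y'\in\Omega$. By Lemma \ref{lem:colorings}(1), we can change finitely many values of $y$ to get $y''\in\Omega$ that agrees with $y'$ in all these places. Then $f(y,z)$ and $f(y'',z)$ differ at finitely many vertices, so they are equal by rigidity. Hence $f(y,z)(\id)=f(y',z)(\id)$, and $f$ does not depend on its first argument.
\end{proof}

Part (3) lets us ignore the factor $\Omega$ for rigid systems. In the absence of $p$-torsion we can average over it instead.

\begin{lem}\label{lem:omegamean}
If $\Delta\leq\Gamma$ has no element of order $p$, then $\Omega$ has a $\Delta$-invariant mean mod $p$.
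\end{lem}
\begin{proof}
It suffices to treat each $C_\gamma$. Suppose first that there is a prime $q\neq p$ such that the order of $\gamma$ is infinite or divisible by $q$. Then the system $x(g\gamma)-x(g)=1$ has solutions in $\F_q^\Gamma$. Composing with a proper $3$-coloring of the cycle $\Z/q\Z$ maps the solutions equivariantly into $C_\gamma$. Now use Lemma \ref{lem:means}(1).

Otherwise the order $n$ of $\gamma$ is a power of $p$, so $\Delta$ meets every conjugate of $\langle\gamma\rangle$ trivially. Choose representatives for the double cosets $\Delta\backslash\Gamma/\langle\gamma\rangle$. Every element of $\Gamma$ is uniquely of the form $\delta r\gamma^j$, with $\delta\in\Delta$, $r$ a representative and $j\in\Z/n\Z$. If $\kappa$ is a proper $3$-coloring of the cycle $\Z/n\Z$, then $y(\delta r\gamma^j)=\kappa(j)$ defines a $\Delta$-fixed point of $C_\gamma$. Evaluation at $y$ is the required mean.
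\end{proof}

\subsection{Good primes}

\begin{dfn}
A prime $p$ is \textbf{good} for $\Gamma$ if there is a linear system mod $p$ whose set of solutions $X_p$ is nonempty and satisfies $\hom(\Omega\times Z,X_p)=\emptyset$ for every flow $Z$ with a $\Gamma$-invariant mean mod $p$.
\end{dfn}

By Lemma \ref{lem:means}, $p$ is good as soon as some rigid system mod $p$ has a solution but no constant solution.

\begin{prop}\label{prop:divergence}
Let $\Delta\leq\Gamma$ be finitely generated. Then $p$ is good for $\Gamma$ in each of the following cases.
\begin{enumerate}
\item $\Delta$ has an infinite finitely generated normal subgroup $N$ whose index is infinite or divisible by $p$.
\item $\Delta$ is infinite and has no element of order $p$.
\end{enumerate}
\end{prop}
\begin{proof}
In case (2), let $N$ be trivial. Let $E$ and $E'$ be finite generating sets of $\Delta$ and $N$. Consider the following system in the unknowns $x_s(g)\in\F_p$, for $s\in E$:
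\[\sum_{s\in E}\bigl(x_s(g)-x_s(gs\inv)\bigr)=1,\qquad x_s(gt)=x_s(g)\quad(s\in E,\ t\in E').\]
The first equation rules out constant solutions.

To find a solution it is enough to find one on $\Delta$, and copy it to the other cosets. A solution on $\Delta$ is an $\F_p$-valued current of divergence $1$ on the Cayley multigraph of $\Delta/N$. If this graph is finite, send one unit from every vertex along a path to a fixed root. The divergence at the root is $1-[\Delta:N]\equiv1$. If the graph is infinite, any finite set of the equations can be solved in the same way using a distant root, and compactness gives a solution.

In case (1), solutions of the homogeneous system are constant on the infinite sets $gN$, so the system is rigid. In case (2), if $Z$ has a $\Gamma$-invariant mean mod $p$, then $\Omega\times Z$ has a $\Delta$-invariant mean mod $p$ by Lemma \ref{lem:omegamean}. So Lemma \ref{lem:means}(2) applies.
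\end{proof}

Over any nonamenable group, Bartholdi constructed linear cellular automata that are injective on finitely supported configurations but not surjective \cite{Bartholdi}, and dually ones that are surjective but not injective on finitely supported configurations \cite{BartholdiDuality}. We need a map that has both good properties and has more equations than unknowns.

\begin{prop}\label{prop:tanner}
If $\Gamma$ is not amenable, then every prime is good for $\Gamma$.
\end{prop}
\begin{proof}
Choose a finite symmetric set $E$ that generates a nonamenable subgroup $\Delta$. By Kesten's theorem \cite{Kesten}, the sum of the right translations by elements of $E$ has norm $\rho|E|$ on $\ell^2(\Delta)$, for some $\rho<1$. It has the same norm on $\ell^2(\Gamma)$, which is a direct sum of copies of $\ell^2(\Delta)$.

Fix $k$ with $2\rho^k<1$. Let $s_1,\dots,s_n$ be the values of the $n=|E|^k$ words of length $k$, and put $s_{n+i}=s_i\inv$. The sum of the right translations by $s_1,\dots,s_{2n}$ has norm less than $n$. Testing this on indicator functions gives:
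\begin{itemize}
\item[$(*)$] Every nonempty $F\Subset\Gamma$ has an element $g$ such that $gs_i\in F$ for fewer than $n$ of the indices $i\leq2n$.
\end{itemize}

Let $\F$ be a finite field of characteristic $p$ with distinct nonzero elements $\lambda_1,\dots,\lambda_{2n}$. The unknowns are $x_i(g)\in\F$ for $i\leq n$, and we abbreviate $x_{n+i}(g)=x_i(gs_i\inv)$. Thus, for each $i\leq2n$, the value $x_i(g)$ sits on an edge joining $g$ to $gs_i$ and is seen from both of its ends. The equations are
\[\sum_{i=1}^{2n}\lambda_i^{\,j}\,x_i(g)=\beta_j\qquad(j=0,\dots,n).\]
A constant $x$ has $n$ parameters and there are $n+1$ equations. So we can choose $\beta\in\F^{n+1}$ for which there is no constant solution.

\emph{The system is rigid.} Suppose that $x$ is a nonzero finitely supported solution for $\beta=0$. Let $F$ be the set of $g$ with $(x_i(g))_{i\leq2n}\neq0$. If $x_i(g)\neq0$, then $gs_i\in F$. By $(*)$, for some $g\in F$ the vector $(x_i(g))_{i\leq 2n}$ has fewer than $n$ nonzero entries. But any $n+1$ columns of the Vandermonde matrix $(\lambda_i^{\,j})$ are independent. So this vector is zero, a contradiction.

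\emph{The system has a solution.} By compactness it suffices to show that the left sides of the equations, over all $g$ and $j$, are independent linear forms over $\F$. A linear relation among them is a family of polynomials $Q_g$ of degree at most $n$, all but finitely many of them zero, such that
\[Q_g(\lambda_i)+Q_{gs_i}(\lambda_{n+i})=0\qquad(g\in\Gamma,\ i\leq n).\]
Let $F=\{g:Q_g\neq0\}$. For $i\leq2n$, these identities give $Q_g(\lambda_i)=0$ whenever $gs_i\notin F$. If $F$ is nonempty, then by $(*)$ some nonzero $Q_g$ has more than $n$ roots, a contradiction.
\end{proof}

\subsection{Errors}

The flows $X_p$ need not be mixing. We enlarge them by allowing errors, provided that each error is next to a source of a bounded current.

We need one fact about isoperimetry. In a Cayley graph of a finitely generated group that is not virtually cyclic, there is $c>0$ such that
\begin{equation}\label{eq:iso}
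|\partial K|\geq c\sqrt{|K|}\quad\text{for all finite }K.
\end{equation}
Indeed, such a group has at least quadratic growth \cite{WilkieDries}, and \eqref{eq:iso} is then the inequality of Coulhon and Saloff-Coste \cite{CSC}.

\begin{lem}\label{lem:mixing}
Suppose that $\Gamma$ has a finitely generated subgroup that is not virtually cyclic. For every nonempty shift of finite type $X$, there are a shift of finite type $X^\sharp$ and a mixing subflow $X^*\subseteq X^\sharp$ such that:
\begin{enumerate}
\item $\hom(X,X^*)\neq\emptyset$;
\item if $Z$ has a full measure and $\hom(Z,X^\sharp)\neq\emptyset$, then $\hom(Z,X)\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X\subseteq A^\Gamma$ have window $W\ni\id$. Choose a finite symmetric set $E\subseteq\Gamma\sm\{\id\}$ that contains $W\sm\{\id\}$ and generates a group that is not virtually cyclic. We work in $\cay(\Gamma,E)$, which may be disconnected.

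Let $X^\sharp$ be the set of pairs $(x,\varphi)$ such that $x\in A^\Gamma$, $\varphi$ is a current with $|\varphi|\leq2$ and $\dv\varphi\geq0$, and $hW$ contains a source whenever $x$ has an error on $hW$. Let $X^*$ be the closure of the set of such pairs with finitely many sources. The map $x\mapsto(x,0)$ proves (1), and Lemma \ref{lem:nosources} proves (2).

It remains to prove mixing. Take $(x_1,\varphi_1),(x_2,\varphi_2)\in X^\sharp$ with finitely many sources, and a nonempty $F\Subset\Gamma$ that contains all these sources. For all but finitely many $g$, we will find a point of $X^*$ that agrees with $(x_1,\varphi_1)$ on $F$ and with $g\cdot(x_2,\varphi_2)$ on $gF$.

\emph{Setting up.} Let $\s E$ be the set of edges meeting $F$, and let $F^+$ be the set of their endpoints. Let $d_i$ be the divergence of the current obtained from $\varphi_i$ by erasing its values on $\s E$. Then $d_i$ vanishes outside $F^+$. Put
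\[M=\|d_1\|_1+\|d_2\|_1+2|\s E|.\]
By \eqref{eq:iso}, there is $R$ such that every finite connected set $K$ with $|\partial K|<3M$ has diameter at most $R$.

Among the finite sets containing $F^+B_R$, choose $L$ with $|\partial L|$ as small as possible. Let $J$ be the set of vertices outside $L$ that have a neighbor in $L$. For finite $K$ we have $|\partial(L\cup K)|\geq|\partial L|$. So the edges from $L$ to $K\sm L$ are no more numerous than the edges from $K\sm L$ to $\Gamma\sm(L\cup K)$. Hence
\begin{equation}\label{eq:J}
|J\cap K|\leq|\partial K|.
\end{equation}
For all but finitely many $g$, the set $gF^+$ is at distance more than $R$ from $L\cup J$. Fix such a $g$. Then $F^+$, $J$ and $gF^+$ are pairwise at distance more than $R$.

\emph{Building the current.} Let $G$ be the Cayley graph with $\s E\cup g\s E$ deleted, and let $d=d_1+g\cdot d_2+1_J$. We claim that $|d(K)|\leq2|\partial_GK|$ for every finite $K$. Since $d(K)$ and $|\partial_GK|$ are additive over the $G$-components of $K$, we may assume that $K$ is connected. If $|\partial K|\geq3M$, then \eqref{eq:J} gives
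\[|d(K)|\leq M+|\partial K|\leq2(|\partial K|-M)\leq2|\partial_GK|.\]
Otherwise $K$ meets at most one of $F^+$, $J$ and $gF^+$. If it meets $F^+$, then $\partial_GK=\partial K\sm\s E$, and $d(K)=d_1(K)$ is the amount of $\varphi_1$ that leaves through these edges. The claim follows from $|\varphi_1|\leq2$. The case of $gF^+$ is the same. In the remaining case $\partial_GK=\partial K$, and \eqref{eq:J} applies.

By Lemma \ref{lem:gale}, there is a current on $G$ that is bounded by $2$ and has divergence $d$. Extend it by $\varphi_1$ on $\s E$ and by $g\cdot\varphi_2$ on $g\s E$. The result $\varphi$ satisfies
\[\dv\varphi=\dv\varphi_1+\dv(g\cdot\varphi_2)+1_J.\]

\emph{Building the labelling.} Let $x$ be $x_1$ on $L$ and $g\cdot x_2$ elsewhere. Suppose that $x$ has an error on $hW$. If $hW$ lies inside $L$ or outside $L$, then it contains a source of $\varphi_1$ or of $g\cdot\varphi_2$, and hence of $\varphi$. Otherwise $hW$ meets $J$, because $h$ is adjacent to every other point of $hW$. So again $hW$ contains a source of $\varphi$. Thus $(x,\varphi)$ lies in $X^\sharp$, has finitely many sources, and has the required restrictions to $F$ and $gF$.
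\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
We first check that infinitely many primes are good. Case (1) is Proposition \ref{prop:tanner}. Cases (3) and (4) follow from parts (2) and (1) of Proposition \ref{prop:divergence}, respectively. In case (2), let $\Delta$ be the given subgroup and let $p$ be any prime. If $\Delta$ has an element of order $p$, then this element survives in a finite quotient. The kernel is infinite, finitely generated, and of index divisible by $p$. So one of the two parts of Proposition \ref{prop:divergence} always applies.

For a set $T$ of good primes, let $Z_T=\Omega\times\prod_{q\in T}X_q$. By Lemmas \ref{lem:colorings} and \ref{lem:means}(1), this is a free Cantor action with a full measure. If $p\notin T$ is good, then $\prod_{q\in T}X_q$ has an invariant mean mod $p$, so
\begin{equation}\label{eq:indep}
\hom(Z_T,X_p)=\emptyset.
\end{equation}
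If $S\subseteq T$, then $Z_T$ factors onto $Z_S$. If $p\in S\sm T$, then $Z_S$ maps to $X_p$ and $Z_T$ does not. By Lemma \ref{lem:patterns}, $Z_S\preccurlyeq Z_T$ exactly when $S\subseteq T$.

Now assume that some finitely generated subgroup is not virtually cyclic. Let $Z_T^*=\Omega\times\prod_{q\in T}X_q^*$, which is a free mixing Cantor action. Again $S\subseteq T$ implies $Z_S^*\preccurlyeq Z_T^*$. Suppose that $Z_S^*\preccurlyeq Z_T^*$ and $p\in S$. Then $Z_S^*$ maps to the shift of finite type $X_p^\sharp$, and hence so does $Z_T^*$. By Lemma \ref{lem:mixing}(1), so does $Z_T$. By Lemma \ref{lem:mixing}(2), $Z_T$ maps to $X_p$. Now \eqref{eq:indep} forces $p\in T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collapse}]
Apply the construction of Lemma \ref{lem:mixing} to the one-point shift $X$. The unit current along a one-way infinite path gives a point of $X^*$ with a source. By Lemma \ref{lem:nosources}, no map from $\Omega$ to $X^\sharp$ has a source in its image. So $\Omega\times X^*\not\preccurlyeq\Omega$ by Lemma \ref{lem:patterns}, although both flows are free and mixing.
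\end{proof}

\section{Open problems}

The following is what remains of Thornton's question about mixing actions. By Theorem \ref{thm:mix}, in an example every infinite finitely generated subgroup would have elements of all but finitely many prime orders. No such subgroup could be residually finite, and no two of them could form a direct product.

\begin{prb}
Is there an infinite finitely generated amenable torsion group with $\wdth(\kfree\cap\kmix)<|\R|$?
\end{prb}

The flows in Section \ref{sec:free} are separated by the symbols that a map into a shift of finite type can use. Lemma \ref{lem:mixing} requires flows that are separated by whether there is any map at all. So a first step would be the following.

\begin{prb}
Does every infinite finitely generated group have a nonempty shift of finite type $X$ with $\hom(\Omega,X)=\emptyset$?
\end{prb}

Finally, the arguments in Section \ref{sec:free} use a connected Cayley graph. Theorem \ref{thm:mix} removes the assumption of finite generation outside the same class of amenable torsion groups.

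\begin{prb}
Does $\kfree(\Gamma)$ contain $\s P(\N)$ for every countable group that is not locally finite?
\end{prb}

\end{document}
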